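\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
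\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Chow weight structures on algebraic stacks in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct the Chow weight structure on constructible motives over any algebraic stack of finite type with affine stabilizers over a perfect field, inverting only the exponential characteristic. For quotient stacks in positive characteristic this answers a question of Aranha and Chowdhury. We also prove that every constructible motive on such a stack is of geometric origin. With rational coefficients both results hold in mixed characteristic as well, and over a field the hypothesis on stabilizers is necessary for the first.
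\end{abstract}
\maketitle

\section{Introduction}

\subsection{} A weight structure on a triangulated category, in the sense of Bondarko \cite{Bon10} and Pauksztello \cite{Pau}, allows one to resolve objects by ``pure'' ones. For Voevodsky's motives the pure objects are the Chow motives, and the resulting Chow weight structure is an unconditional motivic form of Deligne's theory of weights. Over schemes it was constructed with rational coefficients by H\'ebert \cite{Heb} and Bondarko \cite{Bon14}, and with $\Z[1/p]$-coefficients in exponential characteristic $p$ by Bondarko and Ivanov \cite{BI}.

In geometric representation theory one needs the same structure over algebraic stacks. Soergel--Virk--Wendt and Eberhardt--Stroppel constructed it on certain subcategories of equivariant motives, under hypotheses on the group action, and asked for a general construction (\cite[Remark II.4.15]{SVW}, \cite[Remark 4.8]{ES}). Aranha and Chowdhury \cite{AC} gave one in characteristic zero, for geometric motives on $[X/G]$ with $X$ quasi-projective and $G$ affine. They also announced joint work with D'Angelo extending it by gluing to stacks with affine stabilizers. Landim \cite{Lan} treats $K$-motives on tame quotient stacks, again in characteristic zero. Both papers rest on equivariant resolution of singularities, and the case of positive characteristic is posed as a question in \cite[\S 1]{AC}.

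Over schemes one replaces resolution by alterations. This does not carry over to stacks: an equivariant version of de Jong's theorem for the groups $\Ga^n$ would already imply principalization of ideals on affine space in characteristic $p$ (see \ref{rem:alterations}).

\subsection{} We work in either of the following situations, with base scheme $S$ and coefficient ring $\Lambda$:
\begin{itemize}
\item[(F)] $S=\Spec k$ for a perfect field $k$ of exponential characteristic $p$, and $\Lambda$ is a commutative $\Z[1/p]$-algebra.
\item[(Q)] $S$ is a separated excellent Noetherian scheme of dimension at most $2$, and $\Lambda=\Q$.
\end{itemize}
A motive on an algebraic stack $\cX$ is a compatible family of motives on the schemes smooth over $\cX$. It is called constructible, of weights $\le0$, or of weights $\ge0$ if all members of the family are. Write $\DM_c(\cX)$ for the category of constructible motives.

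\begin{theorem*}[See \ref{thm:main}]
Let $\cX$ be an algebraic stack of finite type over $S$ with affine stabilizers.
\begin{enumerate}[i.]
\item The motives of weights $\le0$ and those of weights $\ge0$ form a bounded weight structure on $\DM_c(\cX)$.
\item $\DM_c(\cX)$ is generated, as a thick subcategory, by the objects $f_!1_\cY(n)$ with $f:\cY\to\cX$ quasi-projective and $n\in\Z$.
\end{enumerate}
\end{theorem*}

The second part says that a motive which is of geometric origin on every smooth chart is of geometric origin on the stack. For \'etale motives on schemes, a comparison of this kind is due to Ruimy and Tubach \cite{RT}. Here it identifies $\DM_c$ with the category considered in \cite{AC}, and so answers the question raised there:

\begin{theorem*}[See \ref{thm:quotient}]
In situation (F), let a smooth affine group $G$ act on a quasi-projective scheme $X$. The category of geometric motives on $[X/G]$ equals $\DM_c([X/G])$. In particular it carries a bounded Chow weight structure.
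\end{theorem*}

\subsection{} We outline the proof. By spreading out and Noetherian induction, the existence of a weight structure can be reduced to generic points. This method goes back to the gluing of \cite[\S 1.4]{BBD}; for weight structures on schemes it appears in \cite[\S 2.3]{Bon14}, and it is formalized as punctual gluing by Vaish \cite[\S 3]{Vai}. On a stack the generic points are gerbes. After passing to a flag bundle their stabilizers are triangular groups, and because $p$ is inverted we can discard the unipotent parts. We are left with stacks $Z\times\B D$, where $Z$ is a scheme and $D$ is diagonalizable.

On such a stack we have no generators for the constructible motives to start from. We get around this with an averaging theorem \ref{thm:averaging}: if pure objects generate all motives pushed forward from an atlas, then they generate everything. Its hypothesis is checked using Gabber's alterations of schemes and resolution of toric varieties.

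\subsection{} In characteristic zero we identify the heart of the weight structure with the category of Chow motives, for every stack with affine stabilizers (\ref{thm:heart}). We do not prove this description of the heart in positive characteristic. We do show that pure motives always extend purely from open substacks (\ref{prop:extension}), and we obtain an unbounded weight structure on stacks such as $\mathrm{Bun}_G$ (\ref{prop:unbounded}).

Affine stabilizers are also the usual hypothesis for weights of $\ell$-adic sheaves and Hodge modules on stacks \cite{Sun,Tub}. We prove that the hypothesis is sharp:

\begin{theorem*}[See \ref{thm:converse}]
In situation (F) with $\Lambda=\Q$, the motives of weights $\le0$ and $\ge0$ form a weight structure on $\DM_c(\cX)$ if and only if $\cX$ has affine stabilizers.
\end{theorem*}

\subsection{Outline} Section \ref{sec:weights} fixes the language of weight structures. Section \ref{sec:averaging} contains the formal arguments, including the averaging theorem. Section \ref{sec:motives} collects what we need about motives on schemes and stacks. The main theorem is proved in \S\ref{sec:main}, and its consequences and converse in \S\ref{sec:applications}.

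\section{Weight structures}\label{sec:weights}

\begin{para}
Our categories are idempotent complete stable $\infty$-categories, and $\Hom$ denotes morphisms in the homotopy category. We write $\gen{\cH}$ for the thick subcategory generated by a class of objects $\cH$.

By a \emph{pair} on $\cC$ we mean two classes $\cC_{\le0},\cC_{\ge0}$ of objects, containing $0$ and closed under extensions and retracts, such that $\cC_{\le0}[-1]\subset\cC_{\le0}$ and $\cC_{\ge0}[1]\subset\cC_{\ge0}$. Put $\cC_{\le n}=\cC_{\le0}[n]$ and $\cC_{\ge n}=\cC_{\ge0}[n]$. Objects of $\cC_{\le0}\cap\cC_{\ge0}$ are called \emph{pure}. A \emph{weight decomposition} of $A$ is a triangle $A'\to A\to A''$ with $A'\in\cC_{\le0}$ and $A''\in\cC_{\ge1}$. The pair is
\begin{itemize}
\item \emph{orthogonal} if $\Hom(\cC_{\le0},\cC_{\ge1})=0$;
\item a \emph{weight structure} if it is orthogonal and every object has a weight decomposition;
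\item \emph{bounded} if every object lies in $\cC_{\ge a}\cap\cC_{\le b}$ for some $a,b$.
\end{itemize}
The pure objects of a weight structure form its \emph{heart}. For a weight structure, $\Hom(\cC_{\le0},A)=0$ implies $A\in\cC_{\ge1}$, since $A$ is then a retract of $A''$.
\end{para}

\begin{proposition}\label{prop:generation}
Suppose given an orthogonal pair on $\cC$ and a class $\cH$ of pure objects. The pair restricts to a bounded weight structure on $\gen\cH$, whose heart consists of the retracts of finite sums of objects of $\cH$. Consequently an orthogonal pair is a bounded weight structure if and only if the pure objects generate $\cC$.
\end{proposition}
\begin{proof}
We have $\Hom(\cH,\cH[i])=0$ for $i>0$. By \cite[4.3.2, 5.2.2]{Bon10}, $\gen\cH$ therefore has a bounded weight structure with the stated heart, whose two classes are generated under extensions and retracts by the $\cH[i]$ with $i\le0$, respectively $i\ge0$. They are contained in $\cC_{\le0}$ and $\cC_{\ge0}$.

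Let $A'\to A\to A''$ be a decomposition for this weight structure. If $A\in\cC_{\le0}$, the second map vanishes and $A$ is a retract of $A'$. If $A\in\cC_{\ge1}$, then $A$ is a retract of $A''$. This proves the first claim. The second follows, since a bounded weight structure is generated by its heart.
\end{proof}

\section{Gluing and averaging}\label{sec:averaging}

We first recall gluing, in a slightly more precise form than usual. The proof is the standard one (\cite[1.4.10]{BBD}, \cite[\S 8.2]{Bon10}, \cite[\S 3]{Vai}).

\begin{proposition}[Gluing]\label{prop:gluing}
Let $\cC_Z\xrightarrow{i_*}\cC\xrightarrow{j^*}\cC_U$ be a recollement. Given pairs on $\cC_Z$ and $\cC_U$, define a pair on $\cC$ by
\begin{align*}
\cC_{\le0}&=\{A\mid j^*A\in\cC_{U,\le0},\ i^*A\in\cC_{Z,\le0}\},&
\cC_{\ge0}&=\{A\mid j^*A\in\cC_{U,\ge0},\ i^!A\in\cC_{Z,\ge0}\}.
\end{align*}
If the given pairs are orthogonal, so is this one. If they are bounded weight structures, so is this one, and every weight decomposition of $j^*A$ extends to one of $A$.
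\end{proposition}
\begin{proof}
Orthogonality follows from the exact sequence
\[
\Hom(i^*A,i^!M)\to\Hom(A,M)\to\Hom(j^*A,j^*M).
\]
Let $M'\to j^*A\to M''$ be a weight decomposition and let $E$ be the fibre of $A\to j_*M''$. Choose a weight decomposition $N'\to i^*E\to N''$. Let $A'$ be the fibre of $E\to i_*N''$ and $A''$ the cone of $A'\to A$. There is a triangle $i_*N''\to A''\to j_*M''$. Hence $j^*A'=M'$, $i^*A'=N'$, $j^*A''=M''$ and $i^!A''=N''$, as required. Boundedness is clear from the definition.
\end{proof}

\begin{para}\label{par:setup}
Let $F:\widehat\cC\to\widehat\cD$ be a conservative, colimit preserving functor of presentable stable $\infty$-categories, with a left adjoint $L$. Let $\cC\subset\widehat\cC$ and $\cD\subset\widehat\cD$ be thick subcategories with $F(\cC)\subset\cD$ and $L(\cD)\subset\cC$. Suppose that $\cD$ has a bounded weight structure, and define a pair on $\cC$ by
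\[
\cC_{\le0}=\cC\cap F^{-1}(\cD_{\le0}),\qquad \cC_{\ge0}=\cC\cap F^{-1}(\cD_{\ge0}).
\]
Let $\Phi A$ be the cone of the counit $LFA\to A$. We assume that
\[
L(\cD_{\le0})\subset\cC_{\le0}\qquad\text{and}\qquad\Phi(\cC_{\le0})\subset\cC_{\le0}.
\]
\end{para}

\begin{proposition}\label{prop:orthogonal}
In the situation of \ref{par:setup}, the pair on $\cC$ is orthogonal.
\end{proposition}
\begin{proof}
Let $A\in\cC_{\le0}$ and $M\in\cC_{\ge1}$, and put $A_m=\Phi^mA\in\cC_{\le0}$. We have triangles $LFA_m\to A_m\to A_{m+1}$. The first map has a section after applying $F$, so $F$ kills the second. Thus $F(\operatorname{colim}A_m)=0$, and $\operatorname{colim}A_m=0$. The Milnor sequence gives $\varprojlim\Hom(A_m,M)=0$.

On the other hand $\Hom(LFA_m,M)=\Hom(FA_m,FM)=0$, so the transition maps of this inverse system are surjective. Hence all its terms vanish, including $\Hom(A,M)$.
\end{proof}

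The objects $LQ$ need not generate $\cC$. For instance, motives pushed forward from the point do not generate the unit on $\B\Gm$, because the first Chern class acts nilpotently on them. They nevertheless detect whether a class of pure objects generates:

\begin{theorem}[Averaging]\label{thm:averaging}
In the situation of \ref{par:setup}, let $\cH\subset\cC$ be a class of pure objects such that $L(\cD)\subset\gen\cH$. Then $\cC=\gen\cH$.
\end{theorem}
\begin{proof}
Let $A\in\cC$. After a shift, $A\in\cC_{\ge0}\cap\cC_{\le b}$ for some $b\ge0$. We show that $A\in\gen\cH$ by induction on $b$.

Choose a weight decomposition $Q\to FA\to R$ in $\cD$. The object $LQ$ lies in $\gen\cH\cap\cC_{\le0}$. By \ref{prop:orthogonal} and \ref{prop:generation} there is a triangle
\[
N\to LQ\to P
\]
in $\gen\cH$ with $N\in\cC_{\le-1}$ and $P\in\cC_{\ge0}$. As an extension of $N[1]$ by $LQ$, the object $P$ is pure. Since $\Hom(N,A)=0$, the map $LQ\to A$ adjoint to $Q\to FA$ factors through a map $\alpha:P\to A$. By adjunction, $Q\to FA$ factors through $F\alpha$.

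Let $A'$ be the cone of $\alpha$. We claim that $A'\in\cC_{\ge1}$. For $M\in\cD_{\le0}$ we have an exact sequence
\[
\Hom(M,FP)\to\Hom(M,FA)\to\Hom(M,FA')\to\Hom(M,FP[1])=0.
\]
Every map $M\to FA$ factors through $Q$, because $\Hom(M,R)=0$, and hence through $FP$. So $\Hom(M,FA')=0$, which proves the claim.

If $b=0$, the map $A\to A'$ vanishes by orthogonality, and $A$ is a retract of $P$. If $b\ge1$, then $A'$ is an extension of $P[1]$ by $A$, so $A'\in\cC_{\ge1}\cap\cC_{\le b}$. By induction $A'[-1]\in\gen\cH$, and therefore $A\in\gen\cH$.
\end{proof}

\section{Review of motives on stacks}\label{sec:motives}

\begin{para}\label{par:schemes}
A \emph{scheme} will mean a separated scheme of finite type over $S$. In situation (F), $\DM(X)$ is the category of cdh-motives with coefficients in $\Lambda$, equivalently of modules over motivic cohomology \cite{CD15}. In situation (Q) it is the category of Beilinson motives \cite{CD19}. We use the following facts about it and its constructible part $\DM_c(X)$.
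\begin{enumerate}
\item The six operations exist and preserve $\DM_c$. They satisfy localization, base change, homotopy invariance, Nisnevich descent and the projective bundle formula. For $f$ smooth of relative dimension $d$ we have $f^!=f^*(d)[2d]$, so that $f^*$ has the left adjoint $f_\#=f_!(d)[2d]$.
\item If $f$ is a finite universal homeomorphism, $f^*$ is an equivalence. If $f$ is finite \'etale of degree $d$, the composite $A\to f_*f^*A=f_!f^!A\to A$ is multiplication by $d$.
\item $\DM_c(X)$ is generated by the $h_*1_V(n)$ with $h:V\to X$ projective and $n\in\Z$.
\item $\DM_c(X)$ has a bounded weight structure, preserved by the twist $(1)[2]$. The functors $f^*,f_!$ preserve weights $\le0$, and $f_*,f^!$ preserve weights $\ge0$. If $X$ is regular, $1_X$ is pure.
\end{enumerate}
For (1)--(3) see \cite{CD15,CD19}. For (4) see \cite[\S 2]{BI} in situation (F) and \cite{Heb,Bon14} in situation (Q).
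\end{para}

\begin{para}\label{par:stacks}
A \emph{stack} will mean an algebraic stack of finite type over $S$ in the sense of \cite{LMB}, so that its diagonal is separated and quasi-compact. A \emph{chart} of $\cX$ is a smooth morphism $T\to\cX$ from a scheme. An \emph{atlas} is a family of charts such that every field-valued point of $\cX$ lifts to one of them. The family of all charts is an atlas \cite[6.3]{LMB}.

We use the lisse extension
\[
\DM(\cX)=\varprojlim_{T\to\cX}\DM(T),
\]
where the limit is over the charts; see \cite[\S 12]{KR}, \cite{Cho} and \cite[\S 2]{AC}. We need only pullback along smooth morphisms, and the functors $f^*,f_*,f_!,f^!$ for $f$ \emph{schematic}, by which we mean representable by separated schemes. These functors commute with restriction to charts. Localization, homotopy invariance, the projective bundle formula and the formula for $f_\#$ continue to hold.

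An object $A\in\DM(\cX)$ is \emph{constructible} if $A|_T\in\DM_c(T)$ for every chart $T$. A constructible object has \emph{weights $\le0$}, respectively \emph{weights $\ge0$}, if every $A|_T$ does. This defines a pair on $\DM_c(\cX)$, preserved by smooth pullback.
\end{para}

\begin{lemma}\label{lem:atlas}
Each of the following properties of $A\in\DM(\cX)$ can be tested on a single atlas: being zero, being constructible, being constructible of weights $\le0$, and being constructible of weights $\ge0$.
\end{lemma}
\begin{proof}
Let $\{U_\beta\}$ be an atlas on which $A$ has one of these properties, and let $T$ be a chart. Then $A$ has the property on every chart $V$ of the algebraic spaces $U_\beta\times_\cX T$, and every point of $T$ lifts to such a $V$. By spreading out and Noetherian induction, $T$ has a finite stratification such that each stratum $i:T'\to T$ lifts to a morphism $s:T'\to V$, with $V\to T$ of some pure relative dimension $d$. Then
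\[
i^*(A|_T)=s^*(A|_V),\qquad i^!(A|_T)=s^!(A|_V)(d)[2d].
\]
By localization, $A|_T$ is an iterated extension of the objects $i_!i^*(A|_T)$, and also of the objects $i_*i^!(A|_T)$. The lemma follows from \ref{par:schemes}(1) and (4).
\end{proof}

\begin{lemma}\label{lem:exact}
For schematic $f:\cY\to\cX$, the four functors preserve constructible objects, $f^*,f_!$ preserve weights $\le0$, and $f_*,f^!$ preserve weights $\ge0$. The pair on $\DM_c(\cX)$ is glued, as in \ref{prop:gluing}, from those on any open substack and its closed complement.
\end{lemma}
\begin{proof}
As $T$ runs over the charts of $\cX$, the schemes $\cY\times_\cX T$ form an atlas of $\cY$. So the first statement follows from \ref{lem:atlas} and the case of schemes. The second follows from the first and the localization triangles.
\end{proof}

\begin{definition}\label{def:geometric}
A schematic morphism $\cY\to\cX$ is \emph{quasi-projective} if it has a relatively ample line bundle, and \emph{projective} if it is also proper. A motive on $\cX$ is \emph{of geometric origin} if it lies in the thick subcategory generated by the $f_!1_\cY(n)$ with $f:\cY\to\cX$ quasi-projective.
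\end{definition}

Quasi-coherent sheaves on $\cX$ are unions of their coherent subsheaves \cite[15.4]{LMB}. Thus a morphism is quasi-projective exactly when it factors through an immersion into $\PP(\mathcal F)$ with $\mathcal F$ coherent. Quasi-projective morphisms are stable under composition, so for such a morphism $g$ the functor $g_!$ preserves motives of geometric origin.

\section{The weight structure}\label{sec:main}

\subsection{Orthogonality and d\'evissage}

\begin{lemma}\label{lem:torsor}
Let $\pi:X\to\cX$ be a torsor under a product of general linear groups, with $X$ a scheme. Then $F=\pi^*$ and $L=\pi_\#$ satisfy \ref{par:setup} for $\cC=\DM_c(\cX)$ and $\cD=\DM_c(X)$, and the pair defined there is the pair of \ref{par:stacks}.
\end{lemma}
\begin{proof}
Torsors under such a group over a field are trivial, so $\pi$ is an atlas. By \ref{lem:atlas}, $\pi^*$ is conservative and detects weights. By \ref{lem:exact}, $\pi_\#$ preserves constructibility and weights $\le0$.

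The inclusions $\GL_n\subset\mathrm{Mat}_n$ exhibit $X$ as an open substack of a vector bundle over $\cX$, say of rank $d$. Let $z:\cZ\to\cX$ be its closed complement. Localization and homotopy invariance give $\Phi A=z_!z^*A(d)[2d]$. This has weights $\le0$ if $A$ does.
\end{proof}

We use the following theorem of Kresch and Hall--Rydh (\cite[3.5.9]{Kre}, \cite[2.6]{HR}): a stack with affine stabilizers has a finite stratification by stacks $[X/\GL_n]$ with $X$ a quasi-affine scheme. Together with \ref{lem:torsor}, \ref{prop:orthogonal} and \ref{prop:gluing}, it gives:

\begin{proposition}\label{prop:stackorthogonal}
If $\cX$ has affine stabilizers, the pair on $\DM_c(\cX)$ is orthogonal.\qed
\end{proposition}

All stacks in the rest of this section have affine stabilizers. Call $\cX$ \emph{good} if $\DM_c(\cX)$ is generated by pure objects and consists of motives of geometric origin. By \ref{prop:generation}, the first condition means that the pair is a bounded weight structure.

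\begin{lemma}\label{lem:devissage}
The stack $\cX$ is good in each of the following cases.
\begin{enumerate}[i.]
\item $\cX$ has a finite stratification by good stacks.
\item Every integral locally closed substack of $\cX$ has a nonempty good open substack.
\item There is a morphism $g:\cY\to\cX$ with $\cY$ good, which is a composite of projective bundles, finite universal homeomorphisms, and finite \'etale maps of degree invertible in $\Lambda$.
\item There are a composite of $\A^1$-bundles $\sigma:\cY\to\cX$ with $\cY$ good, and a smooth morphism $\rho:\cX\to\cY$ with $\rho\sigma\cong\mathrm{id}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) the weight structure exists by \ref{prop:gluing} and \ref{lem:exact}. Geometric origin follows from the triangles $j_!j^*A\to A\to i_!i^*A$. Case (ii) reduces to (i) by Noetherian induction.

In case (iii), every $A$ is a retract of $g_*g^*A$. For projective bundles this is the projective bundle formula. In the other two cases the unit $A\to g_*g^*A$, respectively the composite $A\to g_*g^*A\to A$, is invertible because it is so on charts. Since $g$ is projective, $g_*=g_!$ preserves purity and geometric origin.

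In case (iv), homotopy invariance gives $\sigma_\#\sigma^*A\cong A$. Thus every constructible $A$ is of geometric origin, and $\sigma^*$ is fully faithful. As $\sigma^*\rho^*\cong\mathrm{id}$, the functors $\sigma^*$ and $\rho^*$ are inverse equivalences on constructible objects. Finally, $\rho^*$ preserves purity.
\end{proof}

\subsection{Generic gerbes}
Let $\Gamma\subset\GL_n$ be the group of upper triangular matrices.

\begin{proposition}\label{prop:generic}
Let $\cX=[X/\Gamma]$ with $X$ an integral scheme. There are a nonempty open $\cU\subset\cX$, an affine scheme $Z$, a group
\[
D=\Gm^a\times\mu_{m_1}\times\dots\times\mu_{m_r}
\]
with all $m_i$ invertible on $Z$, and morphisms
\[
Z\times\B D\xrightarrow{\ \sigma\ }\cV\xrightarrow{\ g\ }\cU
\]
such that $g$ is of the kind described in \ref{lem:devissage}(iii) and $\sigma$ is of the kind described in \ref{lem:devissage}(iv).
\end{proposition}
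\begin{proof}
After shrinking, $\cX$ is a gerbe over an integral affine scheme $Z_0$ \cite[11.5]{LMB}. Let $K$ be the function field of $Z_0$ and $\kappa$ its perfect closure. Let $p$ be the exponential characteristic of $K$; it is invertible in $\Lambda$ in both situations. We first work over $\kappa$.

The fibre $X_\kappa$ is a homogeneous space under the split solvable group $\Gamma_\kappa$, so it has a rational point \cite[15.11]{Bor}. Hence $\cX_\kappa=\B G$ for a closed subgroup scheme $G\subset\Gamma_\kappa$. The subgroup $H=G_\red$ is smooth, and $\B H\to\B G$ is a finite universal homeomorphism. Let $D$ be the image of $H$ in the diagonal torus. It is a smooth subgroup of a split torus, so it has the required form, with the $m_i$ prime to $p$. The kernel $R$ of $H\to D$ is unipotent, and $N=(R_\red)^\circ$ is the unipotent radical of $H^\circ$.

\emph{Removing the components of $R$.} On geometric points there is an exact sequence
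\[
\pi_0(R)\to\pi_0(H)\to\pi_0(D)\to1.
\]
So $\pi_0(H)$ has a normal $p$-subgroup $P$ of index prime to $p$. By the Schur--Zassenhaus theorem $P$ has complements, and they form a single orbit under conjugation by $P$. They are therefore parametrized by a finite \'etale $\kappa$-scheme $\Spec\kappa'$ whose degree is a power of $p$. The tautological complement defines an open subgroup $H'\subset H_{\kappa'}$ of index $|P|$. Thus $\B H'\to\B H$ is finite \'etale of $p$-power degree.

From now on we work over each factor of $\kappa'$, which is a perfect field. The group $H'$ surjects onto $D$. The kernel $R\cap H'$ lies in $H^\circ$, since $\pi_0(H')$ has order prime to $p$. So $(R\cap H')/N$ is a unipotent subgroup scheme of the torus $H^\circ/N$, and is trivial. Hence $H'$ is an extension of $D$ by $N$. Over a perfect field, an extension of a group of multiplicative type by a smooth connected unipotent group splits \cite[XVII, 5.1.1]{SGA3}. We may therefore write $H'=N\rtimes D$.

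\emph{Removing $N$.} The inclusion and the projection give $\sigma:\B D\to\B H'$ and $\rho:\B H'\to\B D$ with $\rho\sigma\cong\mathrm{id}$. The morphism $\rho$ is a gerbe, hence smooth.

Choose a filtration of the unipotent radical of $\Gamma$ by normal subgroups $U_i$ of $\Gamma$ with one-dimensional quotients, and put $N_i=((N\cap U_i)_\red)^\circ$. These subgroups are normal in $H'$. After omitting repetitions, each $N_i/N_{i+1}$ is smooth, connected, unipotent and one-dimensional, hence isomorphic to $\Ga$. Put $H_i=N_i\rtimes D$. Then $H_i/H_{i+1}\cong\A^1$, and the reduced group $H_i$ acts on it by affine transformations. So $\B H_{i+1}\to\B H_i$ is an $\A^1$-bundle, and $\sigma$ is the composite of these morphisms.

\emph{Spreading out.} We have constructed
\[
\Spec\kappa'\times\B D\xrightarrow{\sigma}\B H'\to\B H\to\cX_\kappa
\]
together with $\rho$. These data and their stated properties descend to a finite subextension $K'$ of $\kappa/K$. The morphism $\cX_{K'}\to\cX_K$ is a finite universal homeomorphism. Now spread out over a dense affine open subscheme of $Z_0$ on which the $m_i$ are invertible.
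\end{proof}

\subsection{Diagonalizable groups}
We need two lemmas in situation (F). Let $Z$ be an affine scheme and $X=Z\times\Gm^r$. Call a projective morphism $h:Y\to X$ \emph{admissible} if $Y$ is, over $Z$, the complement of a strict normal crossings divisor in a scheme $\overline Y$ which is smooth over $k$ and projective over $Z$.

\begin{lemma}\label{lem:gabber}
$\DM_c(X)$ is generated by the $h_*1_Y(n)$ with $h$ admissible.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the thick subcategory they generate. For $V$ quasi-projective over $X$, write $[V]$ for the $!$-pushforward of $1_V$ to $X$. By \ref{par:schemes}(3) it suffices to show that $[V]\in\mathcal T$, which we do by induction on $\dim V$. By localization and induction, the claims for $V$ and for a dense open subscheme are equivalent. So we may assume $V$ integral and projective over $X$. Choose $\overline V$ projective over $Z$ containing $V$ as a dense open subscheme.

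Let $\ell\neq p$ be a prime. By Gabber's theorem \cite[2.1]{IT}, there is a projective alteration $\overline Y\to\overline V$ of degree prime to $\ell$, with $\overline Y$ smooth and connected, such that the preimage of $\overline V\setminus V$ is a strict normal crossings divisor. The preimage $Y$ of $V$ is admissible. Choose finitely many such $Y_\beta$ whose degrees have a power of $p$ as greatest common divisor.

Over a small dense open $V^\circ\subset V$, each $Y_\beta^\circ\to V^\circ$ is a finite universal homeomorphism followed by a finite \'etale map. The \'etale degrees generate the unit ideal of $\Lambda$. By \ref{par:schemes}(2), $[V^\circ]$ is a retract of $\bigoplus[Y_\beta^\circ]$, which lies in $\mathcal T$.
\end{proof}

\begin{lemma}\label{lem:toric}
Let $\overline Y$ be smooth over $k$, let $E=E_1+\dots+E_s$ be a strict normal crossings divisor on it, and let $u_1,\dots,u_r$ be units on $Y=\overline Y\setminus E$. Let $m_1,\dots,m_r$ be prime to $p$, let $\mu=\prod\mu_{m_i}$, and let $Y'\to Y$ be the $\mu$-torsor given by $t_i^{m_i}=u_i$. Then $Y'$ is an invariant open subscheme of a smooth $\mu$-scheme $W$, equivariantly projective over $\overline Y$, such that $W\setminus Y'$ is a union of smooth $\mu$-stable divisors all of whose intersections are smooth.
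\end{lemma}
\begin{proof}
Let $\widetilde Y\to\overline Y$ be the $\Gm^s$-torsor defined by the line bundles $\mathcal O(-E_j)$. The canonical sections of the $\mathcal O(E_j)$ give an equivariant morphism $x:\widetilde Y\to\A^s$. It is smooth because $E$ has strict normal crossings. Write $\operatorname{div}(u_i)=\sum_j c_{ij}E_j$. On $\widetilde Y$ we then have $u_i=v_ix^{c_i}$, where $x^{c_i}=\prod_jx_j^{c_{ij}}$ and $v_i$ is a unit of weight $-c_i$.

Consider the isogeny
\[
\iota:\Gm^s\times\Gm^r\to\Gm^s\times\Gm^r,\qquad (x,t)\mapsto\big(x,(t_i^{m_i}x^{-c_i})_i\big),
\]
whose kernel is $\mu$. By resolution of toric singularities, it extends to a projective toric morphism $V\to\A^s\times\Gm^r$ with $V$ smooth. The map $(x,v):\widetilde Y\to\A^s\times\Gm^r$ is equivariant when $\lambda\in\Gm^s$ acts on the target by $\iota(\lambda,1)$. Put
\[
\widetilde W=\widetilde Y\times_{\A^s\times\Gm^r}V,\qquad W=\widetilde W/\Gm^s.
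\]
Since $\widetilde Y\to\overline Y$ is Zariski locally trivial, $W$ is a $\mu$-scheme, proper over $\overline Y$. A linearized relatively ample line bundle on $V$ descends to one on $W$. Over $Y$, the scheme $W$ is given by $t_i^{m_i}=v_ix^{c_i}=u_i$, so it is $Y'$. The complement of $Y'$ is the union of the $\mu$-stable subschemes induced by the toric divisors of $V$.

It remains to check smoothness. Let $V_1$ be the fibre of $V\to\Gm^r$ over $1$. The action map $V_1\times\Gm^r\to V$ is the base change of the \'etale cover $t\mapsto(t_i^{m_i})_i$ of $\Gm^r$, and this action preserves the coordinates $x$ and the toric divisors. So $V_1$ is smooth, and the toric divisors cut out a strict normal crossings divisor on it. After the same base change $\widetilde W$ becomes $\widetilde Y_1\times_{\A^s}V_1$, where $\widetilde Y_1$ is \'etale over $\widetilde Y$. This is smooth over $V_1$, and our divisors are pulled back from $V_1$. The lemma follows.
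\end{proof}

\begin{proposition}\label{prop:diagonalizable}
For $Z$ and $D$ as in \ref{prop:generic}, the stack $\cX=Z\times\B D$ is good.
\end{proposition}
\begin{proof}
Embed $D$ in $\mathbb T=\Gm^{a+r}$ in the evident way, so that $\mathbb T/D=\Gm^r$. The $D$-torsor $\mathbb T\to\mathbb T/D$ defines a morphism $\pi:X=Z\times\Gm^r\to\cX$, which is a $\mathbb T$-torsor. By \ref{lem:torsor} and \ref{thm:averaging}, it suffices to find a class $\cH$ of pure motives of geometric origin such that $\pi_!\DM_c(X)\subset\gen\cH$.

\emph{Situation (F).} Let $\cH$ consist of the $f_*1_\cY(n)[2n]$ with $f:\cY\to\cX$ projective and $\cY$ smooth over $k$. These are pure by \ref{lem:exact}. By \ref{lem:gabber} we must show that $(\pi h)_!1_Y\in\gen\cH$ for every admissible $h:Y\to X$.

Apply \ref{lem:toric} to the pullbacks $u_i$ of the coordinates of $\Gm^r$. As a stack over $\cX$,
\[
Y=[(\Gm^a\times Y')/D]\ \subset\ \cW=[((\PP^1)^a\times W)/D].
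\]
The stack $\cW$ is smooth over $k$ and projective over $\cX$. The complement of $Y$ is a finite union of smooth closed substacks all of whose intersections are smooth. By localization and induction on their number, $(\pi h)_!1_Y$ lies in the thick subcategory generated by the pushforwards of the unit from $\cW$ and from these intersections. These pushforwards belong to $\cH$.

\emph{Situation (Q).} The morphism $Z\times\B\Gm^a\to\cX$ is finite \'etale, so by \ref{lem:devissage}(iii) we may assume $r=0$ and $X=Z$. Let $q:\cX\to Z$ be the projection, and let $\cH$ consist of the $q^*P$ with $P$ pure on $Z$. These objects are pure, and of geometric origin by \ref{par:schemes}(3) and base change. The morphism $\pi$ is the complement of the coordinate hyperplanes in the vector bundle $Z\times[\A^a/\Gm^a]$ over $\cX$. Hence $\pi_!P=\pi_!\pi^*q^*P$ is an iterated extension of shifts and twists of $q^*P$, and lies in $\gen\cH$. Since the pure objects generate $\DM_c(Z)$, we are done.
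\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\cX$ be a stack with affine stabilizers. The pair of \ref{par:stacks} is a bounded weight structure on $\DM_c(\cX)$, and every object of $\DM_c(\cX)$ is of geometric origin.
\end{theorem}
\begin{proof}
We must show that $\cX$ is good. By the stratification theorem and \ref{lem:devissage}(i), we may assume $\cX=[X/\GL_n]$ with $X$ a scheme. The flag bundle $[X/\Gamma]\to\cX$ is a composite of projective bundles, so by \ref{lem:devissage}(iii) we may assume $\cX=[X/\Gamma]$.

Since $\Gamma$ is smooth with geometrically connected fibres, every integral locally closed substack of $\cX$ is $[X'/\Gamma]$ with $X'$ integral. Apply \ref{prop:generic} to it. The stack $Z\times\B D$ is good by \ref{prop:diagonalizable}. Then $\cV$ is good by \ref{lem:devissage}(iv), and $\cU$ by \ref{lem:devissage}(iii). We conclude by \ref{lem:devissage}(ii).
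\end{proof}

\begin{remark}\label{rem:alterations}
We explain why equivariant alterations had to be avoided. Let $k$ be algebraically closed and let $I$ be a nonzero ideal on $\A^n$. Let $\Ga^n$ act on $\A^n\times\A^1$ by $\lambda\cdot(x,t)=(x+t\lambda,t)$. The ideal $J=I+(t)$ is invariant. Suppose that its blow-up has an equivariant alteration by a smooth variety $Y$ on which $t=0$ is supported on a strict normal crossings divisor.

Over $t\ne0$ the action is simply transitive on the fibres of $t$, so there the alteration is pulled back from a finite cover $C\to\A^1$ by a smooth curve. Hence $Y\to\A^n\times C$ is proper and birational. For $c\in C$ above $0$, the strict transform $Y_0$ of $\A^n\times\{c\}$ is smooth, and proper and birational over $\A^n$. The ideal $I\mathcal O_{Y_0}=J\mathcal O_{Y_0}$ is invertible with normal crossings support. So $Y_0$ is a principalization of $I$.
\end{remark}

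\section{Applications}\label{sec:applications}

\subsection{Geometric motives of quotient stacks}
Following \cite{AC}, let $\DM_{gm}(\cX)$ be the thick subcategory generated by the $f_\#1_\cY(n)$ with $f:\cY\to\cX$ smooth and quasi-projective. Recall that a stack has the \emph{resolution property} if every coherent sheaf on it is a quotient of a vector bundle.

\begin{theorem}\label{thm:quotient}
Suppose that $\cX$ has affine stabilizers and the resolution property, or that we are in situation (F) and $\cX=[X/G]$ with $X$ quasi-projective and $G$ smooth and affine. Then $\DM_{gm}(\cX)=\DM_c(\cX)$. In particular $\DM_{gm}(\cX)$ has a bounded weight structure, and $\DM_{gm}$ is preserved by $f^*,f_*,f_!,f^!$ for every schematic morphism between such stacks.
\end{theorem}
\begin{proof}
In both cases there are a morphism $\cX\to\cB$ to a stack with the resolution property and a stratification of $\cX$ whose strata are quasi-projective over $\cB$. In the first case take $\cB=\cX$. In the second take $\cB=\B G$ and stratify $X$ by smooth invariant subvarieties $X'$. Each has a $G^\circ$-linearized ample line bundle \cite{Sum}, whose norm along $[X'/G^\circ]\to[X'/G]$ is ample relative to $\B G$.

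By \ref{thm:main} and localization, $\DM_c(\cX)$ is generated by twists of objects $f_!1_\cY$ with $\cY$ quasi-projective over a stratum. Such a $\cY$ has an immersion into a projective bundle over $\cB$, hence into its pullback to $\cX$. So $\cY$ is closed in a stack $\cW$ which is smooth and quasi-projective over $\cX$. Then $f_!1_\cY$ is the cone of a map between the $!$-pushforwards of $1_{\cW\setminus\cY}$ and $1_\cW$, both of which lie in $\DM_{gm}(\cX)$. The opposite inclusion and the last assertion follow from \ref{lem:exact}.
\end{proof}

\subsection{Pure motives}

\begin{theorem}\label{thm:heart}
In situation (F), suppose that $k$ has characteristic zero and that $\cX$ has affine stabilizers. The pure objects of $\DM_c(\cX)$ are the retracts of finite sums of objects $f_*1_\cY(n)[2n]$, with $f:\cY\to\cX$ projective and $\cY$ smooth over $k$.
\end{theorem}
\begin{proof}
Let $\cH$ be the class of these objects. By \ref{prop:generation} and \ref{thm:main} it suffices to show that $f_!1_\cY\in\gen\cH$ for every quasi-projective $f$. Fix a surjective chart $T\to\cX$ and induct on $\dim(\cY\times_\cX T)$. By localization and induction, the claims for $\cY$ and for a dense open substack are equivalent. So we may assume $\cY$ reduced and projective over $\cX$. Resolution of singularities by blow-ups is functorial for smooth morphisms, and so applies to stacks \cite{Tem}. It gives a smooth stack, projective over $\cX$, which has a dense open substack in common with $\cY$.
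\end{proof}

The next statement holds in both situations. Applied to the unit of a regular open substack, it gives a substitute for the pushforward from a resolution.

\begin{proposition}\label{prop:extension}
Let $\cX$ have affine stabilizers and let $j:\cU\to\cX$ be an open immersion. Every pure motive $P$ on $\cU$ is the restriction of a pure motive on $\cX$.
\end{proposition}
\begin{proof}
By \ref{thm:main} and \ref{prop:gluing}, the triangle $0\to P\to P$ extends to a triangle $N\to j_!P\to\overline P$, with $N$ of weights $\le-1$ and $\overline P$ of weights $\ge0$. As $j_!P$ and $N[1]$ have weights $\le0$, the object $\overline P$ is pure.
\end{proof}

\subsection{Stacks which are not quasi-compact}
The definitions of \ref{par:stacks} make sense for algebraic stacks locally of finite type over $S$.

\begin{proposition}\label{prop:unbounded}
Let $\cX$ be an increasing union of open substacks $\cX_1\subset\cX_2\subset\cdots$ of finite type with affine stabilizers. The pair on $\DM_c(\cX)$ is a weight structure.
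\end{proposition}
\begin{proof}
We have $\DM_c(\cX)=\varprojlim\DM_c(\cX_m)$. By \ref{thm:main} and \ref{prop:gluing}, a weight decomposition on $\cX_m$ extends to $\cX_{m+1}$. Passing to the limit gives a weight decomposition on $\cX$.

Let $A$ have weights $\le0$ and $M$ weights $\ge1$. The groups $\Hom_{\cX_m}(A,M)$ vanish, so
\[
\Hom(A,M)=\varprojlim\nolimits^1\Hom_{\cX_m}(A,M[-1]).
\]
The cokernel of the $m$-th transition map embeds in $\Hom(i^*A,i^!M)=0$, where $i$ is the inclusion of $\cX_{m+1}\setminus\cX_m$. So the $\varprojlim^1$ vanishes.
\end{proof}

\subsection{Necessity of affine stabilizers}
The example behind the following proof, the classifying stack of an elliptic curve, is due to Drinfeld in the $\ell$-adic setting; see \cite{Sun}.

\begin{theorem}\label{thm:converse}
In situation (F) with $\Lambda=\Q$, the pair on $\DM_c(\cX)$ is a weight structure if and only if $\cX$ has affine stabilizers.
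\end{theorem}
\begin{proof}
One direction is \ref{thm:main}. Suppose that some geometric stabilizer is not affine. By Chevalley's theorem its reduced identity component has a nonzero abelian quotient. Spreading this out and specializing, we find a finite extension $K/k$ and a point $x\in\cX(K)$ such that $G=(\Aut(x)_\red)^\circ$ surjects onto a nonzero abelian variety $E$ over $K$.

Let $M\in\DM_c(K)$ be the motive given by the sheaf $E\otimes\Q$ in degree $0$. It is a summand of the motive of $E$ \cite{AEH}, hence pure. On a smooth $K$-scheme $Y$ the Zariski sheaf $E$ is flasque. So $\Hom_Y(1,M|_Y[n])$ is $E(Y)\otimes\Q$ for $n=0$ and vanishes otherwise. Rational motives satisfy \'etale descent, so morphisms on $\B G$ are computed on the simplicial scheme $G^\bullet$. Therefore
\[
\Hom_{\B G}(1,M|_{\B G}[1])=H^1\big(E(G^\bullet)\otimes\Q\big)=\Hom(G,E)\otimes\Q\neq0.
\]

The residual gerbe of $\cX$ at $x$ is a locally closed substack $i:\mathcal G\to\cX$. The morphism $g:\B G\to\mathcal G$ is a composite of finite \'etale maps and finite universal homeomorphisms. For each of these the counit of the adjunction between pullback and pushforward is a split epimorphism, so $g_*$ is faithful. Hence
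\[
\Hom\big(i_!g_*1,\ i_*g_*M|_{\B G}[1]\big)=\Hom\big(g_*1,\ g_*M|_{\B G}[1]\big)\neq0.
\]
By \ref{lem:exact} the source has weights $\le0$ and the target has weights $\ge1$. So the pair is not orthogonal.
\end{proof}

\end{document}
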